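# Eigenvalue asymptotics under hyperbolic Dehn surgery and a uniform Weyl law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_t$ be a generalized Dehn filling of a cusped hyperbolic 3-manifold $M$ along slopes of normalized length at least $L$. From the scattering matrix of $M$ we determine every eigenvalue of $M_t$ in the range of the continuous spectrum. The error in $1/\lambda_k$ is $O(L^{-2})$, uniformly in $k$. We also find the leading term of the displacement of the small eigenvalues. Finally, we prove a Weyl law with a short-geodesic term for all closed orientable hyperbolic 3-manifolds, with Bérard's remainder and an absolute constant.

## 1. Introduction

### 1.1 Setting

A *tube* of radius $R$ is $(0,R]\times\mathbb C/\Gamma$ with the metric
$$dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,dz^2,\qquad z+i\theta\in\mathbb C ,$$
where $\Gamma$ is any lattice. Its *base area* $A$ is the covolume of $\Gamma$. A tube about a smooth closed geodesic of length $\ell$ has $A=2\pi\ell$.

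On a manifold that is compact outside finitely many tubes, $\Delta\ge0$ denotes the Friedrichs Laplacian. By [PW, §3], its form domain is $H^1=H^1_0$, its spectrum is discrete, and for a smooth filling it is the Laplacian of the closed manifold. We write $0=\lambda_0\le\lambda_1\le\cdots$ for the $L^2$-eigenvalues of a manifold $X$, and $N_X(\lambda)$ for the number of them in $[0,\lambda]$.

Let $M$ be a complete, connected, orientable hyperbolic 3-manifold of finite volume with $m\ge1$ cusps. Thurston's deformation space has local coordinates $t\in\mathbb C^m$ (see §3). We assume that all $t_j\neq0$. Then the $j$-th end of the deformed manifold $M_t$ is a tube, of base area $A_j$. Put
$$\varepsilon=\max_j A_j\asymp|t| .$$
If $L_j$ is the normalized length of the $j$-th generalized surgery coefficient, then $A_j=(2\pi/L_j)^2(1+O(\varepsilon))$.

### 1.2 Known results

For smooth fillings, Colbois and Courtois [CC] proved that the eigenvalues of $M$ below $1$ are limits of those of $M_t$. Chavel and Dodziuk [CD] proved the clustering law, which for one cusp reads
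$$N_{M_t}(1+x^2)=\frac{x}{2\pi}\log\frac1A+O_x(1).\tag{1}$$
Pfäffle and Weiß [PW] extended both results to all generalized fillings of a one-cusped manifold. Their convergence theorem has no rate, and the remainder in (1) depends on $x$ and $M$ in an unspecified way.

Dodziuk and Jorgenson [DJ] studied regularized heat traces under smooth degeneration, with applications to counting functions. Fissmer and Hamenstädt [FH] proved general spectral convergence theorems. Hamenstädt [H] compared small eigenvalues with those of the thick part, up to multiplicative factors.

For a fixed closed hyperbolic 3-manifold, Bérard [B] proved Weyl's law with remainder $O(x^2/\log x)$, with a constant depending on the manifold. For surfaces with short geodesics, related estimates appear in [JZ] and [LW, Appendix C].

### 1.3 New results

Normalize the height $y$ in each cusp of $M$ so that the torus at height $y$ has area $y^{-2}$. For $\xi\in\mathbb C^m$, the Eisenstein series $E(\nu,\xi)$ has eigenvalue $1-\nu^2$, and its vector of constant terms is
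$$y^{1+\nu}\xi+y^{1-\nu}\Phi(\nu)\xi .$$
Here $\Phi$ is the scattering matrix. Define
$$\gamma(\nu)=\frac{\Gamma(1-\frac\nu2)\,\Gamma(\frac{1+\nu}2)}{\Gamma(1+\frac\nu2)\,\Gamma(\frac{1-\nu}2)},\qquad U(x)=\gamma(ix)\operatorname{diag}\big((A_j/4)^{ix}\big)\,\Phi(ix).$$
Let $0<x_1\le x_2\le\cdots$ be the positive roots of
$$\det(I+U(x))=0,$$
each repeated $\dim\ker(I+U(x))$ times. Let $\lambda_0^*\le\lambda_1^*\le\cdots$ be the list formed by the $L^2$-eigenvalues of $M$ together with the numbers $1+x_n^2$.

**Theorem A.** There is a constant $C=C(M)$ such that, for all sufficiently small $t$ and every $k$ with $\lambda_k^*\ge1$,
$$\left|\frac1{\lambda_k(M_t)}-\frac1{\lambda_k^*}\right|\le C\varepsilon .$$

In a bounded window, (1) locates an eigenvalue only to within $O(1/\log L)$, which is the mean spacing. Theorem A locates it to within $O(L^{-2})$. No relation between the different $A_j$ is assumed.

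**Theorem B.** Let $\lambda=1-\nu^2$, with $0<\nu<1$, be an eigenvalue of $M$ of multiplicity $d$, say $\lambda=\lambda_k(M)=\dots=\lambda_{k+d-1}(M)$. For $\phi$ in its real eigenspace, let $a_j(\phi)y^{1-\nu}$ be the constant term in the $j$-th cusp. Let $q_0\le\dots\le q_{d-1}$ be the eigenvalues, relative to the $L^2$ norm, of the quadratic form
$$Q(\phi)=2\nu\gamma(\nu)\sum_j (A_j/4)^{\nu}a_j(\phi)^2 .$$
Then
$$\lambda_{k+l}(M_t)=\lambda+q_l+O\big(\varepsilon+\varepsilon^{2\nu}|\log\varepsilon|\big),\qquad 0\le l<d .$$

For example, suppose that $m=1$ and that $\lambda$ is simple, with a non-cuspidal unit eigenfunction $\phi$. Then
$$\lambda_k(M_t)-\lambda\sim2\nu\gamma(\nu)\,a_1(\phi)^2(\pi/L)^{2\nu}.$$
This is the exact rate of convergence, and every sufficiently long filling strictly raises the eigenvalue.

For one cusp we can identify the remainder in (1). Here $\Phi(0)=\pm1$. Put $\beta=(1+\Phi(0))/4$, and write $U(x)=\Phi(0)e^{-2i\Theta(x)}$ with $\Theta$ continuous and $\Theta(0)=0$.

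**Corollary C.** Let $m=1$.

1. Fix $\Lambda>1$. For all energies $1+x^2\in[1,\Lambda]$, $x\ge 0$, outside a set of measure $O_\Lambda(\varepsilon|\log\varepsilon|)$,
$$N_{M_t}(1+x^2)=N_M(1+x^2)+\lfloor\Theta(x)/\pi+\beta\rfloor .$$
2. Put $k_0=N_M(1)$ and $S=\frac12\log\frac{16}{A}-\frac{\Phi'(0)}{2\Phi(0)}$. For each $n\ge1$,
$$\lambda_{k_0+n-1}(M_t)=1+\pi^2(n-\beta)^2S^{-2}+O_n(S^{-5}).$$

The last theorem makes (1) uniform in both $x$ and the manifold. For $0<\mu\le1$, call a hyperbolic 3-manifold $X$ *$\mu$-admissible* if:

- it is the union of a compact submanifold $X_0$ and finitely many disjoint tubes of radii $R_j\ge1$, attached along their boundary tori;
- each of these tori has systole at least $\mu$;
- each ball $B(p,\mu)$ with $p\in X_0$ is isometric to a ball of radius $\mu$ in $\mathbb H^3$.

All $M_t$ with $t$ small are $\mu$-admissible for a single $\mu$.

**Theorem D.** If $X$ is $\mu$-admissible, then for all $x\ge0$
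$$\Big|N_X(1+x^2)-\frac{\operatorname{vol}X}{6\pi^2}x^3-\frac{x}{2\pi}\sum_j\log\frac1{A_j}\Big|\le C(\mu)\operatorname{vol}(X)\,(1+x^2).$$
Moreover, there are absolute constants $\ell_0,C>0$ such that, for every closed orientable hyperbolic 3-manifold $X$ and all $x\ge0$,
$$\Big|N_X(1+x^2)-\frac{\operatorname{vol}X}{6\pi^2}x^3-\frac{x}{2\pi}\sum_{\ell<\ell_0}\log\frac1{\ell}\Big|\le C\operatorname{vol}(X)\,\frac{1+x^2}{\log(2+x)} .$$
The last sum runs over the lengths of the unoriented primitive closed geodesics.

**Sources of the methods.** The model operator of §4 is a variant of the pseudo-Laplacians of Lax–Phillips and Colin de Verdière [CdV]. Quantization by monotone scattering phases is familiar for manifolds with long cylindrical necks [Mü, G]. Integrating a local Weyl law at a variable scale is an idea of Seeley [S].

In §§3–5, constants depend only on $M$, and $t$ is sufficiently small.

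## 2. The radial equation

In a tube, the equation $\Delta f=(1-\nu^2)f$ for $f=f(r)$ reads
$$f''+2\coth(2r)f'+(1-\nu^2)f=0 .$$
Its solutions of finite energy at $r=0$ are the multiples of the Legendre function
$$\varphi_\nu(r)=P_{(\nu-1)/2}(\cosh2r)=\varphi_{-\nu}(r).$$
All other solutions have a logarithmic singularity.

**Lemma 1.** Let $I\subset(0,\infty)$ be a bounded interval. Consider the form $\int_I|f'|^2\sinh 2r\,dr$ in $L^2(I,\sinh2r\,dr)$, with Dirichlet or Neumann conditions at the positive endpoints. For $x\ge0$ it has $x|I|/\pi+O(1)$ eigenvalues in $[0,1+x^2]$, with an absolute constant.

*Proof.* By oscillation theory, this number differs by $O(1)$ from the number of zeros of $\varphi_{ix}$ in $I$. (If $0$ is an endpoint, this is the usual radial problem in a hyperbolic disc.) The function $v=\sqrt{\sinh2r}\,\varphi_{ix}$ solves
$$v''+(x^2+\sinh^{-2}2r)v=0,$$
and $0\le\sinh^{-2}2r\le1/(4r^2)$. Apply Sturm comparison with $\cos xr$ and $\sqrt r J_0(xr)$. Each of these has $x|I|/\pi+O(1)$ zeros in $I$. ∎

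As in [PW, §5], radial $H^1$ functions with $f(R)=0$ satisfy
$$\|f\|\le\|df\|,\tag{2}$$
because $\int f^2\sinh r\cosh r\,dr=-\int ff'\sinh^2r\,dr$.

Put $\psi_\nu=e^r\varphi_\nu$, and define the entire function
$$B_R(\nu)=e^{-\nu R}\big(\psi_\nu'(R)+\nu\psi_\nu(R)\big).$$
For $\nu\ne0$, the function $\psi_\nu$ has the same Cauchy data at $r=R$ as
$$\frac{1}{2\nu}\big(B_R(\nu)e^{\nu r}-B_R(-\nu)e^{-\nu r}\big).\tag{3}$$

**Lemma 2.** Fix $\nu_*\in(0,1)$. For large $R$ and $|\operatorname{Re}\nu|\le\nu_*$, we have $B_R(\nu)\ne0$ and
$$\gamma_R(\nu):=B_R(-\nu)/B_R(\nu)=\gamma(\nu)e^{\delta_R(\nu)} .$$
Here $\delta_R$ is holomorphic, odd, real on the real axis, and satisfies $|\delta_R|+|\delta_R'|\le Ce^{-2R}$.

Moreover, $\gamma'/\gamma$ is bounded on $i\mathbb R$, and $\psi_0'(R)/\psi_0(R)\to0^+$ as $R\to\infty$.

*Proof.* We work in a slightly wider closed strip inside $|\operatorname{Re}\nu|<1$. Set
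$$B(\nu)=\frac{4\,\Gamma(1+\frac\nu2)}{\sqrt\pi\,\Gamma(\frac{1+\nu}2)},\qquad F_\nu(v)={}_2F_1\big(\tfrac12,\tfrac{1+\nu}2;1+\tfrac\nu2;v\big).$$
In the strip, $B$ has no zeros or poles, and $\gamma(\nu)=B(-\nu)/B(\nu)$ is bounded by Stirling's formula. Since $|\gamma|=1$ on $i\mathbb R$, Cauchy's estimate bounds $\gamma'/\gamma$ there.

The connection formula for Legendre functions [E, Ch. III] says that, for $\nu\neq 0$,
$$2\nu\psi_\nu(r)=B(\nu)e^{\nu r}F_{-\nu}(e^{-4r})-B(-\nu)e^{-\nu r}F_\nu(e^{-4r}).$$
With $v=e^{-4R}$ it gives
$$\frac{B_R(\nu)}{B(\nu)}=F_{-\nu}(v)-\frac{2v}{\nu}\Big(F_{-\nu}'(v)-\gamma(\nu)e^{-2\nu R}F_\nu'(v)\Big).$$
In the strip, all Taylor coefficients of $F_{\pm\nu}$ have modulus at most $1$. Hence $B_R/B=1+O(e^{-2R})$ for $|\nu|\ge\nu_*/2$. The maximum principle extends this to the remaining disc. Taking logarithms and using Cauchy's estimate gives the claims about $\delta_R$.

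Finally, $\psi_0'(R)=B_R(0)\to4/\pi$, and so $\psi_0(R)\to+\infty$. ∎

## 3. The deformed metric

Choose $b\ge1$ so that the cusps $\{y\ge b/2\}$ of $M$ are embedded and disjoint. Let $K$ be the complement of the regions $\{y>b\}$, and let $g_0$ be the complete metric. Choose oriented bases $\mathfrak m_j,\mathfrak l_j$ of the peripheral groups.

We use the following standard form of Thurston's theorem ([NZ], [BP, Appendix B]). The characters near that of the complete structure are parametrized by a holomorphic family $\rho_t:\pi_1M\to \mathrm{SL}_2(\mathbb C)$, for $t$ near $0\in\mathbb C^m$, with
$$\operatorname{tr}\rho_t(\mathfrak m_j)=\pm2\cosh(\sqrt{t_j}/2).$$

Write $\rho_t(\mathfrak m_j)=\pm\exp X_j(t)$. Here $X_j(t)\in\mathfrak{sl}_2\setminus\{0\}$ is holomorphic in $t$, and $X_j^2=t_j/4$. The centralizer of $X_j$ in $\mathfrak{sl}_2$ is $\mathbb CX_j$. Therefore $\rho_t(\mathfrak l_j)=\pm\exp(\tau_jX_j)$ with $\tau_j(t)$ holomorphic. The value $\tau_j(0)$ is the cusp shape, so $\operatorname{Im}\tau_j>0$.

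We now carry out the construction of $M_t$ so that it is smooth in $t$, and not only in the complex lengths $\sqrt{t_j}$. For $(s_1,s_2)\in\mathbb R^2/\mathbb Z^2$ put
$$\zeta=\frac{s_1+\tau_js_2}{\sqrt{\operatorname{Im}\tau_j}},\qquad \alpha_j=t_j\operatorname{Im}\tau_j,\qquad g_t^j=\frac{dy^2+|d\zeta+\frac14\bar\alpha_jy^2\,d\bar\zeta|^2}{y^2}.\tag{4}$$
If $t_j=0$, this is a cusp metric. Otherwise write $\alpha_j=\kappa^2$ and substitute
$$z+i\theta=\kappa\zeta,\qquad y=Y_je^{-r},\qquad Y_j=2/|\kappa| .$$
Then
$$\cosh r\,dz+i\sinh r\,d\theta=\tfrac12\kappa e^r\big(d\zeta+\tfrac14\bar\alpha_jy^2d\bar\zeta\big).$$
So (4), on $b\le y<Y_j$, is exactly the tube with lattice $\sqrt{t_j}(\mathbb Z+\tau_j\mathbb Z)$. Its parameters are
$$A_j=|\alpha_j|=4Y_j^{-2},\qquad R_j=\log(Y_j/b).$$
The surgery equation $(p+q\tau_j)\sqrt{t_j}=\pm2\pi i$ gives the relation in §1.1 between $A_j$ and $L_j=|p+q\tau_j(0)|/\sqrt{\operatorname{Im}\tau_j(0)}$.

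**Lemma 3.** There are hyperbolic metrics $g_t$ on $K$ with holonomy $\rho_t$ that are smooth in $t$ near $0$, equal $g_0$ at $t=0$, and equal (4) near $\partial K$.

*Proof.* On the collar $b/2\le y\le b$, the metric (4) is hyperbolic and smooth in $t$. It therefore has developing maps that are smooth in $t$ and agree at $t=0$ with the developing map $\mathrm{dev}_0$ of $M$.

By the description above, their holonomy sends the two generators to $\exp X'$ and $\exp(\tau_jX')$. Here $X'(t)$ is smooth, $X'^2=t_j/4$ and $X'(0)=X_j(0)$. Let $v$ be a cyclic vector of $X_j(0)$. The linear map sending the basis $(v,X'v)$ to $(v,X_jv)$ conjugates $X'$ to $X_j$. It is smooth in $t$ and equals the identity at $t=0$. Composing with the corresponding isometry makes the developing map of the collar $\rho_t$-equivariant.

Cover the rest of $K$ by finitely many balls whose closures avoid $\partial K$. Over each ball, restrict $\mathrm{dev}_0$ to one lift and extend $\rho_t$-equivariantly. Patch all these maps with a fixed partition of unity, using the weighted centre of mass in $\mathbb H^3$.

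The resulting equivariant map is smooth in $t$ and equals $\mathrm{dev}_0$ at $t=0$. It is therefore a local diffeomorphism for small $t$, and we pull back the metric of $\mathbb H^3$. ∎

The deformed manifold $M_t$ is $(K,g_t)$ with the tubes (4) attached. Lemma 3 and formula (4) give four facts.

- **(G1)** On $K$, the metrics $g_t$ and $g_0$ agree up to a factor $1+C\varepsilon$.
- **(G2)** On $b\le y\le Y_j/2$, they agree up to a factor $1+C(\varepsilon+A_jy^2)$. This factor is bounded, and is at most $1+C'\varepsilon y^2$.
- **(G3)** The volume form of the tube is $w_j(y)y^{-3}dy\,ds_1ds_2$, where $w_j=1-(y/Y_j)^4$.
- **(G4)** On the whole tube, the flat metric at height $y$ is at most $Cy^{-2}(ds_1^2+ds_2^2)$.

## 4. Comparison with a model operator

In a tube or cusp, write $f=f_0+f_\perp$, where $f_0(y)$ is the mean of $f$ over the torus at height $y$. This splitting is orthogonal for both the norm and the energy. By (G4) and its analogue for cusps,
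$$\|yf_\perp\|\le C\|df_\perp\|.\tag{5}$$

The model keeps the geometry of $M$ on $K$ and for the parts $f_\perp$. It uses the tube only for the parts $f_0$. An element of its form domain consists of:

- a function in $H^1(K,g_0)$;
- for each $j$, an $H^1$ function $f_\perp$ on the cusp $\{y\ge b\}$ of $M$, with zero mean on every torus;
- for each $j$, a radial $H^1$ function $f_0$ on the tube $\{b\le y<Y_j\}$.

We require the trace from $K$ at $y=b$ to equal $f_0+f_\perp$. The squared norm and the energy $\hat q$ are the sums of those of the pieces, with the contributions of $f_0$ divided by the constant $w_j(b)=1+O(\varepsilon^2)$.

Let $\hat H$ be the associated self-adjoint operator. By Rellich's theorem, (5) and Lemma 1, it has discrete spectrum $0=\hat\lambda_0\le\hat\lambda_1\le\cdots$.

**Proposition 4.** For every $k\ge0$,
$$\big|(1+\lambda_k(M_t))^{-1}-(1+\hat\lambda_k)^{-1}\big|\le C\varepsilon .$$

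*Proof.* Let $H$ be either of the two operators, with form $q$. Primes refer to the other operator. We may work with real functions.

We first show that
$$\|y\,df_\perp\|\le C(\|Hf\|+\|f\|),\qquad f\in\operatorname{dom}H.\tag{6}$$
Put $u=\min(y-b,n)$ on the ends, so that $0\le u\le y$ and $|du|\le y$. The function $u^2f_\perp$, extended by zero, lies in the form domain. By orthogonality and (5),
$$\|d(uf_\perp)\|^2=\langle Hf,u^2f_\perp\rangle+\|f_\perp du\|^2\le C\|Hf\|\,\|d(uf_\perp)\|+Cq(f).$$
Since $q(f)\le\|Hf\|\|f\|$, this gives
$$\|u\,df_\perp\|\le\|d(uf_\perp)\|+\|yf_\perp\|\le C(\|Hf\|+\|f\|).$$
Letting $n\to\infty$ proves (6).

Fix a smooth cutoff $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define a map $J$ between the two form domains by keeping $f|_K$ and $f_0$, and replacing $f_\perp$ by $\chi(y/Y_j)f_\perp$. The gradient of this cutoff is bounded. Wherever the cutoff differs from $1$, we have $1\le4\varepsilon y^2$. So (G1) and (G2) give
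$$\|Jf\|'^2\ge\|f\|^2-C\varepsilon\big(\|f\|^2+\|yf_\perp\|^2\big),$$
$$q'(Jf)+\|Jf\|'^2\le(1+C\varepsilon)\big(q(f)+\|f\|^2\big)+C\varepsilon\big(\|y\,df_\perp\|^2+\|yf_\perp\|^2\big).$$

Put $\Lambda=1+\lambda_k(H)$, and let $f$ lie in the span of the first $k+1$ eigenfunctions of $H$. By (5) and (6),
$$\|Jf\|'^2\ge(1-C\varepsilon\Lambda)\|f\|^2,\qquad q'(Jf)+\|Jf\|'^2\le\Lambda(1+C\varepsilon\Lambda)\|f\|^2 .$$
If $C\varepsilon\Lambda<1$, then $J$ is injective on this span, and min–max gives
$$\frac1{\Lambda'}\ge\frac{1-C\varepsilon\Lambda}{\Lambda(1+C\varepsilon\Lambda)}\ge\frac1\Lambda-2C\varepsilon .$$
Otherwise $1/\Lambda'\ge1/\Lambda-2C\varepsilon$ holds trivially. Exchanging the two operators finishes the proof. ∎

## 5. The spectrum of the model

### 5.1 Reduction to a matrix equation

We use the following standard facts [EGM, Ch. 6].

- The $L^2$-eigenvalues of $M$ have finite multiplicity and no finite accumulation point.
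- $E$ and $\Phi$ are meromorphic, and $E_\perp$ decays rapidly in the cusps.
- Their poles in $\operatorname{Re}\nu\ge0$ are simple and lie in $(0,1]$. The residues of $E$ there are $L^2$-eigenfunctions.
- $\Phi(\nu)\Phi(-\nu)=I$. The matrix $\Phi$ is real symmetric on $\mathbb R$ and unitary on $i\mathbb R$.
- Let $E^b$ be $E$ with its constant terms removed above height $b$. For $x>0$, the Maass–Selberg relation reads
$$\|E^b(ix,\xi)\|^2=2|\xi|^2\log b-\langle\Phi^{-1}\Phi'(ix)\xi,\xi\rangle+x^{-1}\operatorname{Im}\big(b^{2ix}\langle\xi,\Phi(ix)\xi\rangle\big).$$

Using this relation for $x\ge1$, and continuity for $x\le 1$, we get the inequality of Hermitian matrices
$$-\Phi^{-1}\Phi'(ix)\ge-C\qquad(x\ge0).\tag{7}$$

The model has a uniform spectral gap. Indeed, suppose that $\int_Kf=0$. The Poincaré and trace inequalities on $K$ bound $\|f\|_{L^2(K)}^2$ and $|f_0(b)|^2$ by $C\hat q(f)$. The tubes have bounded volume. Applying (2) to $f_0-f_0(b)$ and (5) to $f_\perp$ gives $\|f\|^2\le C\hat q(f)$. So $\hat\lambda_1\ge1/C$.

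We can therefore fix $\nu_*\in(0,1)$ such that the simple eigenvalue $0$ is the only eigenvalue of $\hat H$, and of $M$, in $[0,1-\nu_*^2]$. From now on, $\lambda=1-\nu^2$ with $\nu\in[0,\nu_*]\cup i(0,\infty)$.

Let $\mathcal A(\lambda)$ be the space of solutions of $\Delta F=\lambda F$ on $M$ with $F_\perp\in H^1$ in every cusp. Write the vector of constant terms of $F$ as
$$y^{1+\nu}\xi+y^{1-\nu}\eta\quad(\nu\ne0),\qquad y\log(y/b)\,\xi+y\eta\quad(\nu=0).$$
The cusp forms $\mathcal C(\lambda)$ are the elements with $\xi=\eta=0$. For $\lambda\ge1$, they are the only $L^2$ elements. For any two elements of $\mathcal A(\lambda)$, Green's formula gives the bilinear identity
$$\xi\cdot\tilde\eta=\eta\cdot\tilde\xi .\tag{8}$$

The weak equation $\hat Hf=\lambda f$ says three things:

- the pieces on $K$ and in the cusps solve $\Delta f=\lambda f$;
- each $f_0$ is a multiple of $\varphi_\nu$;
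- values and normal derivatives match at $y=b$.

The last condition holds without any extra factor because we divided by $w_j(b)$. Continue $f_0$ from $y=b$ by the cusp equation instead of the tube equation. This identifies $\ker(\hat H-\lambda)$ with the space of $F\in\mathcal A(\lambda)$ such that, in each cusp, the Cauchy data of $F_0/y$ at $y=b$ are a multiple of those of $\psi_\nu(\log(Y_j/y))$.

For $\nu\neq0$, by (3), this condition is
$$\xi=-G(\nu)\eta,\qquad G(\nu)=\operatorname{diag}\big(\gamma_{R_j}(\nu)(A_j/4)^\nu\big).\tag{9}$$
For $\nu=0$, it is $\xi=-G_*\eta$ with $G_*=\operatorname{diag}(\psi_0'(R_j)/\psi_0(R_j))$.

Suppose that $\nu\ne0$ is not a pole. By (8), the pairs $(\xi,\eta)$ form an isotropic subspace of $\mathbb C^{2m}$. This subspace contains the $m$-dimensional graph of $\Phi(\nu)$, and so equals it. Hence
$$\dim\ker(\hat H-\lambda)=\dim\mathcal C(\lambda)+\dim\ker\big(I+G(\nu)\Phi(\nu)\big).\tag{10}$$

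The next lemma handles the threshold and the poles.

**Lemma 5.** Fix $\nu\in[0,\nu_*]$. For small $t$, $\ker(\hat H-\lambda)=\mathcal C(\lambda)$.

*Proof.* Consider real $F\in\mathcal A(\lambda)$. By (8), the form $\xi\cdot\tilde\eta$ is symmetric and vanishes if $\xi=0$ or $\tilde\xi=0$. It therefore depends only on $(\xi,\tilde\xi)$, and so $|\xi\cdot\eta|\le C|\xi|^2$.

The matching condition is $\xi=-G\eta$, with $G=G(\nu)$ or $G=G_*$. By Lemma 2, $G$ is positive and tends to $0$. The matching condition thus gives $|\xi\cdot\eta|\ge|\xi|^2/\|G\|$. For small $t$ this forces $\xi=0$, and then $\eta=0$. ∎

### 5.2 Proof of Theorem B

Choose disjoint small closed intervals $I\subset(0,\nu_*)$ centred at the finitely many $\nu_0$ for which $1-\nu_0^2\in(0,1)$ is an eigenvalue of $M$.

On the rest of $(0,\nu_*]$ we have $\|\Phi(\nu)\|\le e^{C\nu}$ and $|\gamma_{R_j}(\nu)|\le e^{C\nu}$, since $\|\Phi(0)\|=\gamma_{R_j}(0)=1$. Hence $\|G\Phi\|\le(C\varepsilon)^\nu<1$ there. By (10), such $\nu$ give no eigenvalues of $\hat H$.

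Now fix $\nu_0$ and its interval $I$. Let $\mathcal V$ be the real eigenspace, of dimension $d$, and let $a=(a_j):\mathcal V\to\mathbb R^m$. For $\phi\in\mathcal V$ and $T\geq b$, Green's formula gives
$$(\nu^2-\nu_0^2)\langle E^T(\nu,\xi),\phi\rangle=(\nu+\nu_0)T^{\nu-\nu_0}\,\xi\cdot a\phi+(\nu_0-\nu)T^{-\nu-\nu_0}\,\Phi(\nu)\xi\cdot a\phi .$$
Letting $\nu\to\nu_0$ and then $T\to\infty$ shows that $\operatorname{Res}_{\nu_0}E(\nu,\xi)=a^*\xi$. Thus
$$\Phi(\nu)=\frac{aa^*}{\nu-\nu_0}+\Phi_0(\nu),$$
with $\Phi_0$ analytic and real symmetric on $I$.

Put $Z=(I+G\Phi_0)^{-1}G=(G^{-1}+\Phi_0)^{-1}$. This matrix is positive definite on $I$, and
$$\|Z\|\le C\varepsilon^\nu,\qquad\|Z'\|\le C\varepsilon^\nu|\log\varepsilon|,\qquad\|Z-G\|\le C\varepsilon^{2\nu}.\tag{11}$$
For $\nu\ne\nu_0$,
$$\dim\ker(I+G\Phi)=\dim\ker\big(Zaa^*-(\nu_0-\nu)\big)=\dim\ker\big(a^*Za-(\nu_0-\nu)\big).$$

Let $z_0(\nu)\le\dots\le z_{d-1}(\nu)$ be the eigenvalues of $a^*Z(\nu)a$ on $\mathcal V$. By (11), the map $\nu\mapsto\nu_0-z_l(\nu)$ is a contraction of $I$. Let $\nu^{(l)}$ be its unique fixed point.

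Exactly $\dim\ker a=\dim\mathcal C(1-\nu_0^2)$ of the functions $z_l$ vanish identically, and the others are everywhere positive. So, by (10) and Lemma 5, the eigenvalues of $\hat H$ with parameter in $I$ are exactly the $d$ numbers $1-(\nu^{(l)})^2$, with multiplicity.

Since $\nu_0-\nu^{(l)}=O(\varepsilon^{\min I})$, we have $\varepsilon^\nu\le C\varepsilon^{\nu_0}$ on $[\nu^{(l)},\nu_0]$. Hence (11) gives
$$\nu_0-\nu^{(l)}=z_l(\nu_0)+O(\varepsilon^{2\nu_0}|\log\varepsilon|).$$
By (11) and Lemma 2, $2\nu_0z_l(\nu_0)=q_l+O(\varepsilon^{2\nu_0})$. Therefore
$$1-(\nu^{(l)})^2=1-\nu_0^2+q_l+O(\varepsilon^{2\nu_0}|\log\varepsilon|).$$

We have now found all eigenvalues of $\hat H$ in $[0,1)$. They correspond one to one, with multiplicity, to those of $M$, so the indices agree. Proposition 4 gives Theorem B. ∎

### 5.3 Proof of Theorem A

For $x\ge0$ and $0\le s\le1$, put
$$U_s(x)=\operatorname{diag}\big(e^{s\delta_{R_j}(ix)}\big)\,U(x).$$
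These matrices are unitary. We have $U_0=U$, $U_1(x)=G(ix)\Phi(ix)$ and $U_s(0)=\Phi(0)$. By Lemma 2 and (7), for small $t$,
$$iU_s^{-1}\partial_xU_s=\Phi^{-1}\operatorname{diag}\Big(\log\frac4{A_j}-\frac{\gamma'}{\gamma}-s\delta_{R_j}'\Big)\Phi-\Phi^{-1}\Phi'\ \ge\ 1,$$
where all functions are evaluated at $ix$. Also $\|U_s^{-1}\partial_sU_s\|\le C\varepsilon$. Both bounds are uniform in $x$ and $s$.

List all real $\theta$ with $e^{-i\theta}\in\operatorname{spec}U_s(x)$, with multiplicity, as a nonincreasing sequence $(\theta_n(x,s))_{n\in\mathbb Z}$ that is continuous in $(x,s)$. The values $\theta_n(0,s)$ do not depend on $s$. Choose the indexing so that $\theta_n(0,s)<\pi$ exactly when $n\ge1$.

By analytic perturbation theory, $\theta_n$ is piecewise analytic in each variable. Its derivative is $\langle iU_s^{-1}\partial U_s\,v,v\rangle$ for some unit eigenvector $v$. Thus
$$\partial_x\theta_n\ge1,\qquad|\partial_s\theta_n|\le C\varepsilon .$$
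So the equation $\theta_n(x,s)=\pi$ has no positive solution for $n\le0$, and exactly one, $x_n(s)$, for $n\ge1$. Moreover,
$$|x_n(1)-x_n(0)|\le C\varepsilon .$$
Since $\dim\ker(I+U_s(x))=\#\{n:\theta_n(x,s)=\pi\}$, we have $x_n(0)=x_n$.

By (10) and Lemma 5, the spectrum of $\hat H$ in $[1,\infty)$ consists of the $L^2$-eigenvalues of $M$ in that range and the numbers $1+x_n(1)^2$. By §5.2, $\hat H$ and $M$ have equally many eigenvalues in $[0,1)$.

The function $(1+x^2)^{-1}$ is Lipschitz, and sorting two sequences does not increase their uniform distance. Hence $|1/\hat\lambda_k-1/\lambda_k^*|\le C\varepsilon$ whenever $\lambda_k^*\ge1$. For these $k$ we have $\hat\lambda_k\ge1$. Proposition 4 then gives $\lambda_k(M_t)\ge\frac12$, and consequently $|1/\lambda_k(M_t)-1/\hat\lambda_k|\le C\varepsilon$. ∎

### 5.4 Proof of Corollary C

By §5.3, $\Theta$ is increasing, and $x_n$ is the solution of $\Theta(x_n)=\pi(n-\beta)$. The right side of the formula in part 1 therefore counts the $\lambda_k^*\le1+x^2$.

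By Theorems A and B, this count equals $N_{M_t}(1+x^2)$ unless $1+x^2$ lies within $C_\Lambda\varepsilon$ of some $\lambda_k^*$. There are $O_\Lambda(|\log\varepsilon|)$ such values of $k$. This proves part 1.

The function $\Theta$ is odd and analytic, and it depends on $t$ only through its linear term. Since $\gamma'(0)=-\log4$, we have $\Theta(x)=Sx+O(x^3)$ near $0$, uniformly in $t$. Hence $x_n=\pi(n-\beta)/S+O_n(S^{-4})$. Theorem A now gives part 2. ∎

## 6. Proof of Theorem D

In this section, constants depend only on $\mu$. Put $V=\operatorname{vol}X$, $\lambda=1+x^2$ and $\omega=x+10$.

Closed orientable manifolds fit this setting with an absolute $\mu$. By the Margulis lemma, their thin part is a disjoint union of round tubes. The radii of these tubes tend to infinity, uniformly, as the core lengths tend to $0$ [Me]. Choose $\ell_0$ so small that every primitive geodesic shorter than $\ell_0$ is the core of such a tube of radius at least $1$. These are the tubes we use. The injectivity radius outside them and the systoles of their boundaries have absolute lower bounds.

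### Step 1. A scale function

Put $\sigma=1$ on $X_0$ and $\sigma=\sinh r/\sinh R_j$ on the $j$-th tube. This function is $2$-Lipschitz. The metric on the torus at level $r$ is at least $\sigma^2$ times the metric at level $R_j$. So that torus has systole at least $\mu\sigma$.

Put $c=\mu/4$. We claim that every ball $B(p,c\sigma(p))$ is an embedded hyperbolic ball. On such a ball, $\sigma\ge\sigma(p)/2$. If the ball meets $X_0$, the claim follows from admissibility. Otherwise it lies in a tube, and any loop in it that is essential in the tube has length at least $2c\sigma(p)$. So it lifts isometrically to the universal cover of the tube. There it is a hyperbolic ball, because its radius is less than $r(p)$.

The $j$-th tube has volume $V_j=\frac12A_j\sinh^2R_j$, and $\sigma$ pushes its volume measure forward to $2V_j\sigma\,d\sigma$. Hence, for $0<\delta<1$,
$$\operatorname{vol}\{\sigma\le\delta\}\le V\delta^2,\qquad\int_{\sigma\le\delta}\sigma^{-1}\le2V\delta,\qquad\int_X\sigma^{-1}\le2V.\tag{12}$$

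The boundary torus has area at least $\frac{\sqrt3}2\mu^2$ and at most $4V_j$. So $V_j\ge1/C$, there are $O(V)$ tubes, and
$$R_j=\tfrac12\log(1/A_j)+O(V_j).\tag{13}$$

### Step 2. Removing the radial modes

If $\sinh R_j\ge\omega$, let $r_j$ be the level where $\sigma=1/\omega$, and call $\{r\le r_j\}$ a *cut region*. Otherwise put $r_j=0$. In both cases $R_j-r_j=O(\log\omega)$.

Impose the condition $f_0(r_j)=0$ for each cut region. These are $O(V)$ linear conditions on the form domain, so they change the counting function by $O(V)$.

The restricted operator is the direct sum of the radial Dirichlet operators on the intervals $(0,r_j)$ and an operator $H'$. The latter acts on functions whose radial part vanishes in the cut regions. By Lemma 1 and (13),
$$N_X(\lambda)=N_{H'}(\lambda)+\frac x{2\pi}\sum_j\log\frac1{A_j}+O(V\omega\log\omega).\tag{14}$$

Let $(\phi_k)$ be a real orthonormal eigenbasis of $H'$, with eigenvalues $1+s_k^2$, where $s_k\in i[0,1]\cup(0,\infty)$. Outside the cut regions, $\Delta\phi_k=(1+s_k^2)\phi_k$. Put
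$$e(p)=\sum_{1+s_k^2\le\lambda}\phi_k(p)^2,$$
so that $N_{H'}(\lambda)=\int_Xe$.

### Step 3. A local Weyl law

Fix $p$ and write $\sigma=\sigma(p)$. We consider two cases.

- **(I)** $\sigma\ge4/\omega$, and $T=c\sigma$.
- **(II)** $X$ is closed, $\omega\ge e^{10}$, $\sigma\ge\omega^{-1/10}$, and $T=\frac1{10}\log\omega$.

We claim that in both cases
$$\big|e(p)-x^3/(6\pi^2)\big|\le C\omega^2/T.\tag{15}$$

The ball $B(p,T)$ avoids the cut regions. In case (I), this holds because $\sigma\ge2/\omega$ on the ball. In case (II), a cut region has $\sinh r_j\ge1$, so $|\nabla\log\sigma|=\coth r\le\sqrt2$ in the rest of its tube. Its distance from $p$ is therefore at least $\frac{9}{10\sqrt2}\log\omega>T$.

Let $g\in C_c^\infty(-T,T)$ be even, and put $h(s)=\int g(u)e^{isu}du$. The smooth radial kernel $-g'(d)/(2\pi\sinh d)$ on $\mathbb H^3$ acts on local solutions of $\Delta\phi=(1+s^2)\phi$ as multiplication by $h(s)$. Its value at $d=0$ is $\frac1{2\pi^2}\int_0^\infty h(s)s^2ds$.

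Centre this kernel at $p$, and periodize it in case (II). We obtain a smooth function compactly supported away from the cut regions. It lies in the domain of every power of $H'$, so its eigenfunction expansion converges at $p$. Thus
$$\sum_kh(s_k)\phi_k(p)^2=\frac1{2\pi^2}\int_0^\infty h(s)s^2ds-\sum_{\alpha\ne1}\frac{g'(d_\alpha)}{2\pi\sinh d_\alpha}.\tag{16}$$
The last sum is absent in case (I). In case (II) it runs over the deck transformations, with $d_\alpha=d(\tilde p,\alpha\tilde p)\ge2c\sigma$. By volume packing, it has at most $Ce^{2T}\sigma^{-3}$ nonzero terms.

Fix an even function $g_0\ge0$ in $C_c^\infty(-1,1)$ whose transform $\varrho$ is nonnegative on $\mathbb R$ and has integral $1$. Then $\varrho>0$ on $[-1,1]$, and $\varrho\ge\varrho(0)$ on $i\mathbb R$. For $a\ge0$ we use the test functions
$$h_a(s)=\varrho(T(s-a))+\varrho(T(s+a)),\qquad \tilde h_a(s)=\int_{-a}^aT\varrho(T(s-v))\,dv .$$
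They correspond to $g(u)=\frac2T\cos(au)g_0(u/T)$ and $g(u)=\frac2u\sin(au)g_0(u/T)$, respectively. Both are $O(e^T)$ on $i[0,1]$.

Applying (16) to $h_0$ with the choice (I) gives
$$\sum_{s_k\in i[0,1]}\phi_k(p)^2\le C\sigma^{-3}.\tag{17}$$
This bound is also available at the points of case (II).

On $(0,\infty)$, define the measures $\mathsf m=\sum_{s_k>0}\phi_k(p)^2\delta_{s_k}$ and $\mathsf m_0=s^2ds/(2\pi^2)$. Let $h=h_a$ or $h=\tilde h_a$. In case (II), each term of the last sum in (16) is $O((1+a)\sigma^{-2})$. So (16) and (17) give
$$\Big|\int h\,d(\mathsf m-\mathsf m_0)\Big|\le\begin{cases}C\sigma^{-3}&\text{in case (I)},\\ C(1+a)e^{2T}\sigma^{-5}\le C(1+a)\omega^{7/10}&\text{in case (II)}.\end{cases}$$
In both cases the right side is at most $C(a+\omega)^2/T$, and $1/T\le C\omega$.

Taking $h=h_a$ shows that $\mathsf m$ gives mass at most $C(a+\omega)^2/T$ to the interval $[a-1/T,a+1/T]$. The same is true of $\mathsf m_0$. For $s\ge0$,
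$$|\tilde h_x(s)-\mathbf 1_{[0,x]}(s)|\le C(1+T|s-x|)^{-4}.$$
Summing over intervals of length $1/T$, we see that replacing $\tilde h_x$ by $\mathbf 1_{[0,x]}$ costs $O(\omega^2/T)$ for either measure. The contribution (17) is also $O(\omega^2/T)$. This proves (15).

### Step 4. The deep part of the tubes

We claim that
$$\int_{\sigma\le4/\omega}e\le CV\omega .\tag{18}$$

Let $\Pi$ be the spectral projection onto $[0,2\omega^2]$ for the Dirichlet restriction of $H'$ to $\{\sigma<5/\omega\}$. Let $\chi$ be a function of $\sigma$ that equals $1$ for $\sigma\le4/\omega$ and $0$ for $\sigma\ge5/\omega$, with $|d\chi|\le C\omega$.

If $1+s_k^2\le\lambda$, then
$$\|\chi\phi_k\|^2\le\|\Pi\chi\phi_k\|^2+\frac{\|d(\chi\phi_k)\|^2}{2\omega^2},\qquad\|d(\chi\phi_k)\|^2\le\omega^2\|\chi\phi_k\|^2+\|\phi_kd\chi\|^2 .$$
The second inequality comes from testing the eigenvalue equation against $\chi^2\phi_k$. Sum over $k$ and use Bessel's inequality, (15) and (12). This gives
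$$\int\chi^2e\le2\operatorname{rank}\Pi+C\int_{4/\omega\le\sigma\le5/\omega}e\le2\operatorname{rank}\Pi+CV\omega .$$

We bound the rank by separating variables in each tube. Let $r'$ be the level where $\sigma=5/\omega$. The radial mode lives on $(r_j,r')$, which has bounded length. By Lemma 1, it contributes $O(\omega)$.

A nonzero frequency $\xi$ of the torus adds the decreasing potential
$$W_\xi(r)=\xi_1^2/\sinh^2r+\xi_2^2/\cosh^2r .$$
Let $I_\xi=\{r<r':W_\xi(r)\le2\omega^2\}$. If $I_\xi$ is empty, this mode contributes nothing. Otherwise it contributes at most $C(1+\omega|I_\xi|)$, by Neumann bracketing and Lemma 1. The nonzero modes therefore contribute at most
$$Cn(r')+C\omega\int_0^{r'}n(r)\,dr,\tag{19}$$
where $n(r)$ is the number of nonzero eigenvalues at most $2\omega^2$ of the torus at level $r$.

A flat torus of area $a$ and systole $l$ has at most $Ca(s^2+s/l)$ nonzero eigenvalues at most $s^2$. Indeed, its shortest nonzero frequency has length $2\pi l/a$. All frequencies lie, with that spacing, on parallel lines at distance $2\pi/l$ from each other. The count is therefore $0$ if $s<2\pi l/a$, and at most $C(sa/l)(1+sl)$ otherwise.

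Let $a(r)=A_j\sinh r\cosh r$ be the area of the level torus. For $r\le r'$ we have $\omega\le5/\sigma$, and so $n(r)\le C\omega\,a(r)/\sigma$. Also
$$a(r)/\sigma\le4V_j,\qquad\int_0^{r'}a(r)\sigma^{-1}dr=10V_j/\omega .$$
So (19) is $O(V_j\omega)$. Summing over the tubes proves (18).

### Step 5. Conclusion

By (18) and (12), the region $\{\sigma\le4/\omega\}$ contributes $O(V\omega)$ to $\int_X\big(e-x^3/(6\pi^2)\big)$.

By case (I) of (15) and by (12), the rest of $X$ contributes $O(\omega^2\int_X\sigma^{-1})=O(V\omega^2)$. Together with (14), this proves the first assertion of Theorem D.

Now let $X$ be closed. We may assume that $\omega\ge e^{10}$, since otherwise the first assertion suffices. Use case (I) only on $\{4/\omega\le\sigma\le\omega^{-1/10}\}$. By (12), this region contributes $O(V\omega^{19/10})$. Use case (II) on the remaining region, which contributes $O(V\omega^2/\log\omega)$.

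Finally, $A_j=2\pi\ell_j$, so replacing $\log(1/A_j)$ by $\log(1/\ell_j)$ costs $O(Vx)$. This proves the second assertion. ∎
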